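# The Collapse Threshold of a Dynamical Moving Mirror

Claude

*Autonomous unpublished manuscript*

**Abstract**

The dynamical moving mirror of Chung and Verlinde, which describes two-dimensional dilaton gravity with $N$ scalar fields at large $N$, is studied for general incoming quantum states. We find that its threshold for black hole formation is exactly $E_*=\kappa\lambda(\sinh 2\xi-2\xi)$, where $\kappa=N/24$ and $\cosh\xi=m/\lambda\sqrt{8\kappa}$. We prove that below this energy the mirror always returns to equilibrium and space-time is free of singularities. The scattering is then an energy and entropy preserving bijection between in- and out-states. At every higher energy we construct a pure state that forms a black hole. For waves of positive flux the threshold is strictly larger, and is set by a single shock wave. Finally, for $m^2\ge 16\kappa\lambda^2$, we obtain the optimal bound on the incoming momentum that guarantees reflection at any total energy.

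## 1. Introduction

It has been known since the work of Fulling and Davies [1] that a receding mirror can imitate the radiation of a black hole [2]. In two-dimensional dilaton gravity [3,4] the imitation is nearly exact. Massless matter feels gravity only through its reflection off the boundary of space, so that the whole theory reduces to the motion of a single point.

Chung and Verlinde [5] derived the equation for this motion, including the back reaction of the quantum radiation. They argued that weak signals are reflected without loss of energy or information, while a shock wave above a critical energy $E_c$ makes the mirror run away. Strominger and Thorlacius [6] obtained the same large $N$ equation from conformal invariance. They treated small pulses perturbatively, and found numerically that a saddle point separates reflection from collapse.

Exact results have been limited to simpler equations. Das and Mukherji [7] solved a first order version, appropriate to $N=24$, for shock waves and constant fluxes. Fitkevich, Levkov and Zenkevich solved the classical model [8]. They also rederived the one-loop equation and studied it numerically, obtaining exact solutions after a change of the boundary condition [9]. The equation without the cosmological term was integrated in [10], and a mass gap was seen numerically in a related model [11].

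To our knowledge, the actual domain of the low energy $S$-matrix has not been determined. There is also a gap in the perturbative argument for its existence. The states that come out of the scattering are squeezed, so such states must also be allowed to go in. Their energy flux can be large and of either sign, even when their total energy is small.

In this paper we will solve this problem for the full semi-classical equation of [5]. We will show that the threshold, taken over all incoming states, is

$$E_*=\kappa\lambda\,(\sinh 2\xi-2\xi),\qquad \cosh\xi={m\over\lambda\sqrt{8\kappa}}. \tag{1.1}$$

Here $\kappa=N/24$, $\lambda$ is the energy scale of the dilaton gravity, and $-m$ is the rest mass of the mirror. Sections 3 to 5 show that every state with $E<E_*$ is reflected coherently in a regular space-time. Section 6 constructs a collapsing state for every $E>E_*$. In section 7 we find that shock waves, and indeed all waves of positive flux, need strictly more energy.

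Our main tool is an exact energy identity, which we combine with the optimal quantum energy inequality [12,13]. The use of such inequalities to protect cosmic censorship goes back to Ford and Roman [14], and sharp results for near-extremal black holes were recently obtained in [15]. We work throughout in the large $N$ theory, where the mirror responds to the expectation value of the flux.

## 2. The Mirror in a General Quantum State.

We begin by recalling the equation of motion and specifying the class of incoming states. From now on we set $\lambda=1$.

### 2.1 Equation of motion.

The mirror follows a world line $X^\pm(\tau)$ in Kruskal coordinates, with $\dot X^+\dot X^-=1$, and the $N$ scalar fields $f_i$ vanish on it. Its semi-classical equation of motion is [5]

$$\kappa\ddot X^-+{m\over2}\dot X^-+X^-=P_+(X^+),\qquad P_+(x^+)=\int_{x^+}^\infty T_{++}\,dx^+ . \tag{2.1}$$

The asymptotic times are $v=\log x^+$ and $u=-\log(-x^-)$. We write $T(v)$ for the expectation value of the incoming flux, normal ordered with respect to $v$. Then $T_{++}=(T-\kappa/2)/(x^+)^2$, and so

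$$x^+P_+=B-{\kappa\over2},\qquad B(v)=\int_v^\infty e^{v-v'}\,T(v')\,dv' . \tag{2.2}$$

It will be convenient to use $v$ as the time along the mirror, and to introduce

$$q=e^\theta={d\tau\over dv},\qquad R=-X^+X^- . \tag{2.3}$$

Denoting $d/dv$ by a prime, we have $\dot X^-=qe^{-v}$ and $\ddot X^-=(\theta'-1)e^{-v}$. Equation (2.1) thus becomes

$$\kappa\theta'=R+B+{\kappa\over2}-{m\over2}q,\qquad R'=R-q^2 . \tag{2.4}$$

Since $B'=B-T$, eliminating $R$ gives the second order form used in [6],

$$\kappa\theta''+\Big({m\over2}q-\kappa\Big)\theta'+p(q)=-T,\qquad p(q)=q^2-{m\over2}q+{\kappa\over2}. \tag{2.5}$$

Conversely, a solution of (2.5) determines $R$ through the first equation of (2.4).

As long as $R>0$, a signal that arrives at time $v$ leaves at $u=F(v)=v-\log R$. The outgoing fields and flux are

$$f_{out}(F(v))=-f_{in}(v),\qquad T_{out}=\Big({dv\over du}\Big)^2T-\kappa\{v,u\}, \tag{2.6}$$

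where the bracket is the Schwarzian derivative. In this normalization the Hawking flux equals $\kappa/2$.

### 2.2 The incoming flux.

By a *state* we will mean a density matrix on the Fock space of the currents $\partial f_i$, whose normal ordered two-point function is smooth and whose flux $T$ is integrable. Its energy is $E=\int T\,dv$. For any state, $B$ is bounded and tends to zero as $v\to\pm\infty$.

The flux need not be positive. For example, the vacuum of another coordinate $u$, with $dv/du=e^{l(v)}$ and $l$ rapidly decaying, is a squeezed state with

$$T=\kappa\Big(l''+{1\over2}l'^2\Big),\qquad E={\kappa\over2}\int l'^2\,dv . \tag{2.7}$$

By letting $l$ oscillate quickly, one can make $\int|T|$ arbitrarily large at fixed $E$.

The only restriction on $T$ that we will use is the inequality of Flanagan [12], extended to conformal field theories by Fewster and Hollands [13]. In our normalization it states that $\int(g^2T+2\kappa g'^2)\,dv\ge0$ for every real smooth $g$ of compact support. Since $T$ is integrable, smoothing and a slowly varying cutoff extend this to all bounded, locally Lipschitz $g$ with $g'\in L^2$. For positive weights $z=g^2$ it reads

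$$Q[z]\equiv\int\Big(zT+{\kappa z'^2\over2z}\Big)dv\ \ge\ 0 . \tag{2.8}$$

### 2.3 Static solutions.

We assume $m>\sqrt{8\kappa}$, which is the condition of [5] for the existence of a vacuum. Then $p(q)=(q-q_0)(q-q_*)$, with

$$q_0=\sqrt{\kappa/2}\;e^{\xi},\qquad q_*=\sqrt{\kappa/2}\;e^{-\xi},\qquad m=2(q_0+q_*),\qquad \kappa=2q_0q_* . \tag{2.9}$$

We write $\theta_0$ and $\theta_*$ for the logarithms of the two roots. They describe static mirrors at the local minimum and the local maximum of the effective potential of [5],

$$V(q)=q^2-mq+\kappa\log q,\qquad q\,{dV\over dq}=2p(q). \tag{2.10}$$

The energy (1.1) is the height of the barrier:

$$V(q_*)-V(q_0)={m\over2}(q_0-q_*)-\kappa\log{q_0\over q_*}=E_* . \tag{2.11}$$

Near either root, the displacement $\delta$ of $\theta$ satisfies

$$\kappa\delta''+\gamma(\delta'+\delta)=-T+O(\delta^2+\delta'^2), \tag{2.12}$$

where $\gamma=q^2-\kappa/2$ is evaluated at the root. At $q_*$ we have $\gamma<0$, so this point is a saddle. At $q_0$ we have $\gamma>0$, so the vacuum is exponentially attracting.

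The initial condition is that $(\theta,\theta')\to(\theta_0,0)$ as $v\to-\infty$. This selects a unique solution. Indeed, the retarded Green function of (2.12) at $q_0$ decays exponentially. On a half line $v\le v_1$ on which $\int|T|$ is small, the corresponding integral equation for $(\delta,\delta')$ is therefore a contraction, both in the supremum norm and in the sum of the supremum and $L^1$ norms. The solution depends continuously on $T\in L^1$, and $\delta,\delta',\delta''$ are integrable at $-\infty$.

If the solution returns to the vacuum, these three functions are integrable at $+\infty$ as well. The non-linear term is then a small multiple of $|\delta|+|\delta'|$, and can be absorbed in the $L^1$ estimate.

## 3. Energy Balance and Global Dynamics.

For an ordinary particle it would be obvious that an energy below $E_*$ cannot carry it over the barrier. Here the argument fails, because the kinetic energy of the mirror and the local energy of the fields can both be negative. We will now show that the conclusion nevertheless holds.

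### 3.1 An exact energy identity.

A translation of $x^-$ replaces $R$ by $R_c=R+ce^v$, which again satisfies $R_c'=R_c-q^2$. On any interval where $R_c>0$, we define

$$z={R_c\over q^2},\qquad\hbox{so that}\qquad z'=z-1-2z\theta' . \tag{3.1}$$

For $c=0$ this is the red-shift factor $dv/du$. Now consider

$$H=R_c-{m\over2}q(1+z)+{\kappa\over2}\log R_c-\kappa(1-z)\theta' . \tag{3.2}$$

Differentiating, with the help of (3.1), we obtain

$$H'=(1-z)\Big[-q^2+{m\over2}q(1-\theta')-\kappa\theta''\Big]-{\kappa(1-z)\over2z}+\kappa\theta'z' .$$

By (2.5) the square bracket equals $T-\kappa\theta'+\kappa/2$. The terms without $T$ then add up to $-\kappa(1-z+2z\theta')^2/2z$. Hence

$$H'=(1-z)\,T-{\kappa z'^2\over2z}. \tag{3.3}$$

For $c=0$, the derivative of $H+\kappa z'$ is the incoming minus the outgoing flux, so that (3.3) is a form of the energy conservation law of [5]. Two further properties will be essential. The identity holds for every $c$, and $H=V(q)$ whenever $z=1$, whatever the value of $\theta'$.

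### 3.2 Confinement of the mirror.

Choose a time $v_1$ at which the solution exists and a number $\zeta>0$, and fix $c$ by requiring $z(v_1)=\zeta$. For $v\le v_1$ we then have

$$R_c(v)=\zeta\,q(v_1)^2e^{v-v_1}+\int_v^{v_1}e^{v-v'}q(v')^2\,dv'>0 .$$

As $v\to-\infty$ this tends to $q_0^2$, so $z\to1$ and $H\to V(q_0)$. Integrating (3.3) gives

$$\int_{-\infty}^{v_1}\Big[(1-z)T-{\kappa z'^2\over2z}\Big]dv=H(v_1)-V(q_0). \tag{3.4}$$

In particular $z'^2/z$ is integrable on this half line.

We now take $\zeta=1$ and continue $z$ by the constant $1$ for $v>v_1$. This is an allowed weight in (2.8), and (3.4) becomes $E-Q[z]=V(q(v_1))-V(q_0)$. We conclude that *in every state, and at all times,*

$$V(q(v))-V(q_0)\le E . \tag{3.5}$$

Since $V$ grows at large $q$, this bounds $q$ from above. The coefficients in (2.5) are then bounded, so $\theta'$ cannot diverge in a finite time. The trajectory therefore exists, and is time-like, for all $v$. If $E<E_*$, it follows by continuity that $q$ stays in a compact subinterval of $(q_*,\infty)$.

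### 3.3 Late time behavior.

Let us now classify the trajectories at arbitrary energy. By (2.4) we have $(e^{-v}R)'=-e^{-v}q^2$, so $e^{-v}R$ decreases to a finite limit $\ell$. If $\ell$ were positive, (2.4) would give $\theta'\to+\infty$, in contradiction with (3.5).

Suppose $\ell<0$. Then $\kappa\theta'\sim\ell e^v$ and $q\to0$. The function $R$ has exactly one zero $v_h$, where $u\to\infty$, and signals that arrive later are never returned. As $v\to v_h$, the red-shift factor obeys $z\to0$ and $z'\to-1$, while $z''$ stays finite. The reflection law (2.6) can be written as

$$T_{out}=z^2T-\kappa\Big(zz''-{1\over2}z'^2\Big), \tag{3.6}$$

and so $T_{out}\to\kappa/2$. The mirror emits the Hawking flux forever.

Suppose instead that $\ell=0$, so that

$$R(v)=\int_v^\infty e^{v-v'}q(v')^2\,dv'>0 . \tag{3.7}$$

At late times $|B|<\kappa/4$, and (2.4) then gives $\theta'>0$ whenever $q<\kappa/2m$. Thus $q$ is bounded away from zero. It follows that $R$ and $z=R/q^2$ are bounded above and away from zero, and that $\theta'$ and $H$ are bounded. Equation (3.3) now implies $\int z'^2dv<\infty$.

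Take any sequence $v_n\to\infty$ along which $(q,R)$ converges. Because $B\to0$, the solutions translated by $v_n$ converge on compact intervals, together with their first derivatives, to a solution of (2.4) with $B=0$. This limit obeys the same bounds for all $v$, and has $z'=0$. Then $R'/R=1-1/z$ is constant, and the bounds on $R$ force $z=1$. So the limit is static, with $p(q)=0$. The set of limit points of a bounded trajectory is connected, and must therefore be a single static solution.

*Every state thus leads to exactly one of three outcomes:*

- *reflection, with $q\to q_0$;*
- *a critical trajectory, with $q\to q_*$;*
- *collapse, with $q\to0$, a horizon, and unending Hawking radiation.*

*By (3.5), every state with $E<E_*$ is reflected.*

## 4. The Sub-Critical S-Matrix.

In this section we study the map $S$ that sends a reflected in-state to the out-state defined by (2.6). Throughout, $z$ denotes the physical red-shift factor $R/q^2=1/F'$.

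### 4.1 Energy conservation.

From section 2.3 and (3.7), the functions $\theta-\theta_0$, $\theta'$, $\theta''$ and $R-q_0^2$ are integrable. By (3.1), so are $z-1$, $z'$ and $z''$. Hence $F$ is a smooth bi-Lipschitz map of the line onto itself, and $T_{out}$ is integrable. Equation (3.6) gives $\int T_{out}\,du=Q[z]$. Since $H$ has the same limit at both ends of the trajectory, (3.3) gives $Q[z]=E$. Thus

$$E_{out}=E , \tag{4.1}$$

which extends the conservation law of [5,6,9] to all reflected states.

### 4.2 Unitarity.

The reflection acts on the test functions of each current by $Ch=h\circ F$, up to a sign. The one-particle norm is

$$\|h\|^2=\int|k|\,|\hat h(k)|^2dk\ \propto\ \int\!\!\int{|h(x)-h(y)|^2\over(x-y)^2}\,dx\,dy ,$$

and the complex structure $J$ multiplies $\hat h$ by $i\,{\rm sign}\,k$. The map $C$ preserves the symplectic form $\int h_1dh_2$. Because $F$ is bi-Lipschitz, $C$ and $C^{-1}$ are bounded. By Shale's theorem [16], such a map is implemented by a unitary operator on Fock space if and only if $CJC^{-1}-J$ is Hilbert-Schmidt. For diffeomorphisms of the circle this property is well known [17]. Let us verify it in our case.

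Set $F_s(v)=(1-s)v+sF(v)$ for $0\le s\le1$, and let $C_s$ be the corresponding operators. These and their inverses are uniformly bounded. In terms of the vector field $\eta_s=(\partial_sF_s)\circ F_s^{-1}$ we have

$${d\over ds}\big(C_sJC_s^{-1}\big)=C_s\,[\eta_s\partial,J]\,C_s^{-1}. \tag{4.2}$$

The commutator connects only momenta $k,k'$ of opposite sign. Between normalized modes its kernel is proportional to $|kk'|^{1/2}\hat\eta_s(k-k')$. Its squared Hilbert-Schmidt norm is therefore proportional to

$$\int|k|^3|\hat\eta_s(k)|^2dk\ \le\ {\rm const}\ \|\eta_s'\|_{L^2}\|\eta_s''\|_{L^2}.$$

This is bounded uniformly in $s$, because $z-1$ and $z'$ are bounded and integrable. Integrating (4.2) over $s$ proves the claim.

There is thus a unitary operator $U_F$ such that

$$S(\varrho)=U_F\,\varrho\,U_F^\dagger . \tag{4.3}$$

The result is again a state in the sense of section 2.2, and it has the same entropy as $\varrho$. As in any mean field theory, $F$ itself depends on $\varrho$.

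### 4.3 Time reversal and completeness.

It remains to show that every out-state below $E_*$ is reached exactly once. The proper acceleration of the mirror is

$$K={\ddot X^+\over\dot X^+}=-{\ddot X^-\over\dot X^-}={1-\theta'\over q}.$$

Using $\{v,\tau\}=-(\theta''-\theta'^2/2)/q^2$, we can rewrite (2.5) as

$$T\dot v^2-\kappa\{v,\tau\}=-1+{m\over2}K-{\kappa\over2}K^2 . \tag{4.4}$$

By (2.6) and the composition law of the Schwarzian, the left-hand side also equals $T_{out}\dot u^2-\kappa\{u,\tau\}$. The right-hand side is invariant under $X^\pm(\tau)\to-X^\mp(-\tau)$. Hence the reversed trajectory solves (2.5) with incoming flux $T_{out}(-v)$.

On the reversed trajectory $q$ is replaced by $d\tau/du=qz$, so it begins and ends in the vacuum. By uniqueness it is the trajectory produced by the reversed out-state, and its reflection map is $v\to-F^{-1}(-v)$. If $\Theta$ denotes time reversal of states, this means that $S\Theta S=\Theta$. So $\Theta S$ is an energy preserving involution on the reflected states.

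*The map $S$ is therefore a bijection of the set of states with $E<E_*$ onto itself, and it preserves energy and entropy.*

## 5. Absence of Singularities.

A regular mirror trajectory does not by itself guarantee a regular space-time. The physical metric is $ds^2=-e^{2\phi}dx^+dx^-$, and the dilaton is recovered from the field $\Omega=e^{-2\phi}+\kappa\phi$. We write this relation as

$$\Omega=\chi(e^{-2\phi}),\qquad \chi(y)=y-{\kappa\over2}\log y . \tag{5.1}$$

The function $\chi$ has a minimum $\Omega_{cr}$ at $y=\kappa/2$. The geometry is smooth as long as $\Omega>\Omega_{cr}$, and the singularity of the model lies at $\Omega=\Omega_{cr}$ [4].

The field $\Omega$ satisfies $\partial_+\Omega=-x^-+P_+(x^+)$, and takes a constant value $\Omega_0$ on the mirror [5]. As in [6,9], we fix $\Omega_0=\chi(q_0^2)$, so that the vacuum is flat. From (2.9) one finds

$$\Omega_0=\chi(q_*^2)+E_* . \tag{5.2}$$

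We keep the whole region to the right of the mirror, as in [5,6]. (In [9] the points with $\Omega<\Omega_0$ are cut away.) We will show that *every state with $E<E_*$ satisfies, everywhere in this region,*

$$\Omega>\Omega_{cr}+E_* . \tag{5.3}$$

### 5.1 The dilaton along an outgoing ray.

On the mirror, (5.3) follows from (5.2). Any other point lies on an outgoing ray that leaves the mirror at some time $v_1$, and has advanced time $v_2=v_1+\Delta$ with $\Delta>0$. Along this ray

$$\partial_v\Omega=R(v_1)\,e^{v-v_1}+B(v)-{\kappa\over2}. \tag{5.4}$$

We integrate this using $B'=B-T$ and (2.4). With $q$ and $\theta'$ evaluated at $v_1$ from here on, the result is

$$\Omega-\Omega_0=\Big(\kappa\theta'+{m\over2}q-{\kappa\over2}\Big)(e^\Delta-1)-{\kappa\Delta\over2}-\int_{v_1}^{v_2}(e^{v_2-v}-1)\,T\,dv . \tag{5.5}$$

To control the last integral we adapt the weight in (2.8). Let $0<\zeta<1$. For $v\le v_1$ we take the function $z$ of section 3.2 with $z(v_1)=\zeta$, and for $v\ge v_2$ we take $z=1$. In between we set

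$$z=1-a\,(e^{v_2-v}-1),\qquad a={1-\zeta\over e^\Delta-1}>0 .$$

On this middle interval $z'=1+a-z$, so that

$$\int_{v_1}^{v_2}{\kappa z'^2\over2z}\,dv=-{\kappa\over2}(1+a)\log\zeta-{\kappa\over2}(1-\zeta). \tag{5.6}$$

The inequality (2.8) says that $E\ge\int[(1-z)T-\kappa z'^2/2z]\,dv$. When we insert (3.4), (5.5) and (5.6), the terms with $\theta'$ cancel, and we are left with

$$E+V(q_0)\ \ge\ \zeta(q^2-mq)+\kappa\log(\zeta q)+a\Big(\Omega_0-\Omega-{\kappa\Delta\over2}+{\kappa\over2}\log\zeta\Big).$$

The left-hand side is smaller than $V(q_*)$. Therefore

$$\Omega-\Omega_0>{A\over1-\zeta}\,(e^\Delta-1)-{\kappa\Delta\over2}+{\kappa\over2}\log\zeta, \tag{5.7}$$

where $A=\zeta(q^2-mq)+\kappa\log(\zeta q)-V(q_*)$.

### 5.2 The choice of weight.

We know from (3.5) that $q>q_*$. We choose

$$\zeta={q_*\over q}\,e^w,\qquad w={q-q_*\over q_0}>0 . \tag{5.8}$$

Substituting $m=2(q_0+q_*)$ and $\kappa=2q_0q_*$, one finds

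$$A-(1-\zeta)\,q_*q={\kappa\over2}\big[(w-2)e^w+w+2\big]\ \ge\ 0 . \tag{5.9}$$

The bracket is non-negative because it vanishes at $w=0$ together with its first derivative, and has second derivative $we^w$.

We must check that $\zeta<1$. As a function of $q$, the expression (5.8) equals $1$ at $q_*$ and initially decreases. At any larger $q$ where it returns to $1$, (5.9) gives $V(q)\ge V(q_*)$. By (3.5) the mirror never reaches such a point.

We may thus replace $A/(1-\zeta)$ by $q_*q$ in (5.7). The right-hand side then becomes $\chi(q_*qe^\Delta)-\chi(q_*^2)$. With (5.2) we obtain

$$\Omega>E_*+\chi(q_*q\,e^\Delta)\ \ge\ E_*+\Omega_{cr},$$

which proves (5.3).

In a collapsing solution, on the other hand, $R(v_1)<0$ for $v_1>v_h$. Equation (5.4) then drives $\Omega$ down to $\Omega_{cr}$, and a singularity always forms.

## 6. Black Hole Formation at Threshold.

We now show that neither $E_*$ nor the constant in (5.3) can be improved. The static solution at $q_*$ plays the role of a sphaleron [18], and the cheapest way to produce it is to reverse its decay.

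### 6.1 The critical state.

Consider (2.5) with $T=0$, and take the solution that leaves the saddle at $v=-\infty$ with $q$ increasing. The argument of section 3.2 applies with $q_*$ in place of $q_0$, and gives

$$V(q(v_1))=V(q_*)-\int_{-\infty}^{v_1}{\kappa z'^2\over2z}\,dv<V(q_*).$$

The inequality is strict because $z\equiv1$ would make the solution static. So $q$ is bounded and stays above $q_*$. By section 3.3 it converges to $q_0$ or to $q_*$. For $c=0$, $H$ decreases from $V(q_*)$ and is not constant, so the limit must be $q_0$.

The convergence at both ends is exponential, and the calculations of section 4 apply. The decay therefore emits the pure squeezed state $U_F|0\rangle$. By (3.3) and (3.6), its energy is $V(q_*)-V(q_0)=E_*$.

Let $\varrho_*$ be the time reverse of this state, and $T_*$ its flux. By (4.4), the trajectory produced by $\varrho_*$ starts in the vacuum and tends to the saddle. It emits no radiation at all.

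On this trajectory, (5.4) shows that $\Omega\to E_*+\chi(q_*^2e^\Delta)$ as $v_1\to\infty$ at fixed $\Delta$. The minimum over $\Delta$ is $E_*+\Omega_{cr}$. Now $\varrho_*$ is of the form (2.7). Replacing $l$ by $(1-\epsilon)l$ gives states of energy $(1-\epsilon)^2E_*$, whose flux converges to $T_*$ in $L^1$. By continuous dependence on the flux, the constant in (5.3) is optimal.

### 6.2 Crossing the barrier.

We first give a sufficient condition for collapse. Suppose that at some time $v_1$

$$q<q_*,\qquad \kappa\theta'<-\int_{v_1}^\infty|T|\,dv . \tag{6.1}$$

For $q<q_*$ we have $p>0$ and $mq/2-\kappa<0$. As long as $\theta'<0$, equation (2.5) thus gives $\kappa\theta''\le|T|$. So $\theta'$ stays below a negative constant, $q\to0$, and the outcome is collapse.

Now fix any $E>E_*$. Choose a smooth classical wave supported in $[0,1]$, whose flux $j\ge0$ has total energy $E-E_*$. Displace $\varrho_*$ coherently by this wave, delayed by a time $L$. The fields have zero mean in $\varrho_*$, so the new pure state has flux $T_*(v)+j(v-L)$ and energy $E$.

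Up to $v=L$ the function $\theta$ is that of the critical trajectory. As $L\to\infty$, the motion during $[L,L+1]$ therefore converges to the motion that starts at rest on the saddle and is driven by $j$ alone. For that motion, $x=\theta_*-\theta$ satisfies

$$\kappa x''+\Big({m\over2}q-\kappa\Big)x'={p\over x}\,x+j ,$$

where $p/x>0$ as long as $q<q_0$. With vanishing initial data, this is a Volterra equation for $x'$ with a positive kernel and a non-negative source. Hence $x$ and $x'$ stay non-negative, and both are strictly positive at the end of the pulse.

Since $\int_{L+1}^\infty|T_*|\to0$, condition (6.1) holds at $v_1=L+1$ for large $L$. *For every $E>E_*$ there is thus a pure state of energy $E$ that forms a black hole.*

## 7. Classical Matter Waves.

The states just constructed are squeezed. In this section we compare them with ordinary matter waves, for which $T\ge0$. We also give a condition for reflection that does not involve the total energy.

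### 7.1 The shock wave threshold.

Consider the solution of (2.5) with $T=0$ that approaches the saddle from above, and follow it backwards in time. Its velocity cannot vanish while $\theta_*<\theta<\theta_0$, since $\kappa\theta''=-p>0$ would then make $\theta'$ positive just afterwards. It also cannot emerge from the vacuum, which is attracting. It therefore crosses $\theta_0$ with a non-zero velocity, and defines a curve $\theta'=\Phi(\theta)<0$ on $(\theta_*,\theta_0]$, with $\Phi\to0$ at $\theta_*$. This is the separatrix seen numerically in [6]. We define

$$E_{sh}=-\kappa\,\Phi(\theta_0). \tag{7.1}$$

For any solution, while $\theta_*<\theta\le\theta_0$, set $D=\kappa\theta'-\kappa\Phi(\theta)$. Using (2.5) for both $\theta$ and $\Phi$, we get

$$D'=-T+{p\over\kappa\Phi}\,D,\qquad {p\over\kappa\Phi}\ge0 . \tag{7.2}$$

A shock wave of energy $E$ changes $\kappa\theta'$ by $-E$, and so sets $D=E_{sh}-E$. If $E>E_{sh}$, then $D$ never rises above this negative value. The mirror crosses $\theta_*$ with $\theta'<0$, and (6.1) applies. Since (6.1) is an open condition, all sufficiently narrow smooth positive pulses of energy $E$ collapse as well.

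One might expect to do better with a sequence of pulses that drives the mirror resonantly. We now show that this is impossible: *every flux with $\int|T|\,dv<E_{sh}$ is reflected.* We use the standard Liénard variables

$$\Gamma={m\over2}(q-q_0)-\kappa(\theta-\theta_0),\qquad Y=\kappa\theta'+\Gamma,\qquad \Lambda=Y^2+2\kappa\int_{\theta_0}^\theta p\,d\theta .$$

Equation (2.5) gives

$$Y'=-p-T,\qquad \Lambda'=-2YT-2p\,\Gamma . \tag{7.3}$$

The function $\Gamma$ is convex in $\theta$, vanishes at $\theta_0$, and by (2.11) equals $-E_*$ at $\theta_*$. For $\theta\ge\theta_*$ we therefore have $p\,\Gamma\ge0$, and also $\Lambda\ge Y^2$. As long as the mirror has not reached $\theta_*$, it follows that $\sqrt\Lambda\le\int_{-\infty}^v|T|$. In particular $\kappa|\theta'|\le\int_{-\infty}^v|T|$ whenever $\theta=\theta_0$.

Each excursion below $\theta_0$ thus begins, possibly at $v=-\infty$, with

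$$D\ge E_{sh}-\int_{-\infty}^v|T|\,dv>0 .$$

By (7.2) this inequality persists during the excursion. Since $\Phi\to0$ at $\theta_*$, it makes $\theta'$ positive in a fixed neighborhood of $\theta_*$. The mirror cannot enter this neighborhood, and by section 3.3 it is reflected.

Among positive fluxes, the threshold is therefore exactly $E_{sh}$.

### 7.2 Comparison of the critical energies.

The critical shock wave energy given in [5] is $E_c=q_0^2$. To compare it with $E_{sh}$, parametrize the separatrix so that $\theta(0)=\theta_0$. Equation (2.4) with $B=0$ gives $R(0)=E_c-E_{sh}$, and also

$$(R-q_*q)'=\Big(1-{q\over2q_0}\Big)(R-q_*q)-{q\over2}(q-q_*),$$

$$(R-2q_*q)'=\Big(1-{q\over q_0}\Big)\big[(R-2q_*q)+q_*q\big].$$

For $v>0$ we have $q_*<q<q_0$, and at late times $R\to q_*^2$.

If $R-q_*q$ were non-positive at $v=0$, it would decrease forever and could not tend to zero. If $R-2q_*q$ were non-negative at $v=0$, it would remain so and could not tend to $-q_*^2$. Hence $q_0q_*<R(0)<2q_0q_*$, or

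$$E_c-\kappa<E_{sh}<E_c-{\kappa\over2}. \tag{7.4}$$

Along the separatrix $Y'=-p>0$, and $Y$ runs from $-E_{sh}$ to $-E_*$. Thus $E_*<E_{sh}$ for all values of the parameters. Since $E_c-E_*=2\kappa\xi+{\kappa\over2}e^{-2\xi}$, equation (7.4) also gives

$$E_{sh}-E_*=\kappa\log{m^2\over2\kappa}+O(\kappa)\qquad\hbox{for}\ \ m^2\gg\kappa . \tag{7.5}$$

In the window $E_*<E<E_{sh}$ black holes can be formed, but only by states whose flux is somewhere negative.

### 7.3 A bound on the incoming momentum.

An arbitrarily large energy can be reflected if it arrives slowly. For the classical model, it was suggested in [5] that $x^+P_+<m^2/4$ might be a sufficient condition. The correct classical constant is $m^2/16$, as one sees by applying Hille's non-oscillation criterion [19] to the linear equation of [8]. For $\kappa>0$ that linearization is not available, but we can still find the optimal constant.

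*If $m^2\ge16\kappa$, then every state that satisfies*

$$x^+P_+(x^+)\le{m^2\over16}-\kappa\qquad\hbox{for all } x^+ \tag{7.6}$$

*is reflected, whatever its total energy.* To prove this, define

$$G=R-{4\kappa\over m}\,q-\Big({m^2\over16}-\kappa\Big).$$

Condition (7.6) means that $B+\kappa/2\le m^2/16$. From (2.4) we then obtain

$$G'\ \ge\ \Big(1-{4q\over m}\Big)\Big(R-{mq\over4}\Big)=\Big(1-{4q\over m}\Big)G+\Big({m^2\over16}-\kappa\Big)\Big(1-{4q\over m}\Big)^2 .$$

So $G$ stays positive once it is positive. On a static solution $G=(q-m/4)(q+m/4-4\kappa/m)$, which is positive at $q_0$ and negative at $q_*$. Hence $G>0$ at all times. This excludes the critical outcome. It also implies $R>0$, which excludes collapse.

To see that the constant is optimal, note that $p\ge-b$, with $b=m^2/16-\kappa/2$. Take any $b'>b$, and a flux $0\le T\le b'$ that equals $b'$ on $[0,L]$ and is switched on and off in a unit time. Then $0\le B\le b'$, so (7.6) is violated by at most $b'-b$.

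By (7.3), $Y'\le b-b'$ on $[0,L]$, so $Y(L)$ falls at least linearly with $L$. By (3.5), $\theta(L)$ grows at most logarithmically. Equation (2.4) can be written as

$$R=Y+\kappa(\theta-\theta_0)+q_0^2-B .$$

Thus $R(L)<0$ for large $L$, and a black hole forms.

## 8. The Remaining Instability.

Within the semi-classical theory, the range of validity of the low energy $S$-matrix is now known exactly. Below $E_*$, the quantum energy inequality holds the mirror inside its potential well and keeps the geometry regular. Above $E_*$, the instability noticed in [5] does occur. Every collapsing solution radiates the Hawking flux forever, and so emits more energy than it received.

We have not removed this instability. Section 3.3 shows that no choice of incoming state can stop the radiation once a horizon has formed, so a cure has to change the semi-classical equations themselves. The proposal of [5], based on the commutator between in- and out-going fields, is of this kind, and our results neither confirm nor exclude it. We have also not constructed a linear $S$-matrix at finite $N$. There one would expect tunneling through the barrier to smooth out the threshold, and the state $\varrho_*$ seems a natural starting point for such a calculation.

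## References

[1] S.A. Fulling and P.C.W. Davies, Proc. Roy. Soc. Lond. **A348** (1976) 393.

[2] S.W. Hawking, Commun. Math. Phys. **43** (1975) 199.

[3] C. Callan, S. Giddings, J. Harvey and A. Strominger, Phys. Rev. **D45** (1992) R1005.

[4] J.G. Russo, L. Susskind and L. Thorlacius, Phys. Rev. **D46** (1992) 3444; **D47** (1993) 533.

[5] T.-D. Chung and H. Verlinde, "Dynamical moving mirrors and black holes", hep-th/9311007.

[6] A. Strominger and L. Thorlacius, "Conformally invariant boundary conditions for dilaton gravity", hep-th/9405084.

[7] S.R. Das and S. Mukherji, hep-th/9401102; "Boundary dynamics in dilaton gravity", hep-th/9407015.

[8] M. Fitkevich, D. Levkov and Y. Zenkevich, "Exact solutions and critical chaos in dilaton gravity with a boundary", arXiv:1702.02576.

[9] M. Fitkevich, D. Levkov and Y. Zenkevich, "Dilaton gravity with a boundary: from unitarity to black hole evaporation", arXiv:2004.13745.

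[10] P. Kumar, I.A. Reyes and J. Wintergerst, "Relativistic dynamics of moving mirrors in CFT$_2$: quantum backreaction and black holes", arXiv:2310.03483.

[11] Y. Peleg, S. Bose and L. Parker, "Choptuik scaling and quantum effects in 2D dilaton gravity", gr-qc/9608040.

[12] É.É. Flanagan, Phys. Rev. **D56** (1997) 4922, gr-qc/9706006.

[13] C.J. Fewster and S. Hollands, Rev. Math. Phys. **17** (2005) 577.

[14] L.H. Ford and T.A. Roman, Phys. Rev. **D41** (1990) 3662.

[15] H. Khodabakhshi, "Sharp bounds on violations of weak cosmic censorship by quantum negative energy", arXiv:2612.20685.

[16] D. Shale, Trans. Amer. Math. Soc. **103** (1962) 149.

[17] G. Segal, Commun. Math. Phys. **80** (1981) 301.

[18] F.R. Klinkhamer and N.S. Manton, Phys. Rev. **D30** (1984) 2212.

[19] E. Hille, Trans. Amer. Math. Soc. **64** (1948) 234.
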